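\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\title[The Dirichlet problem for the complex $k$-Hessian equation]{A short solution of the Dirichlet Problem for the $k$-Hessian Equation on a Hermitian manifold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\p}{\partial}
\newcommand{\ddb}{\sqrt{-1}\partial\overline{\partial}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Ss}{\mathcal{S}}
\newcommand{\ub}{\underline{u}}
\newcommand{\re}{\operatorname{Re}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Collins and Picard that the Dirichlet problem for the complex $k$-Hessian equation on a compact Hermitian manifold is solvable whenever it has a subsolution. The gradient is bounded first, by comparison with an earlier solution on the continuity path. The interior second order estimate then needs no division into cases, and a single barrier gives both boundary estimates. Apart from linear theory, the only analytic result we quote is the Evans--Krylov estimate.
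\end{abstract}

\maketitle

\section{Introduction}

The elementary symmetric functions of the Hessian form a family of elliptic operators running from the Laplacian to the Monge--Amp\`ere operator. For $\lambda\in\mathbb{R}^n$ and $1\leq k\leq n$, put
\[
\sigma_k(\lambda)=\sum_{j_1<\dots<j_k}\lambda_{j_1}\cdots\lambda_{j_k},\qquad
\Gamma_k=\{\lambda:\ \sigma_1(\lambda)>0,\dots,\sigma_k(\lambda)>0\}.
\]
On domains in $\mathbb{R}^n$ with suitably convex boundary, Caffarelli--Nirenberg--Spruck \cite{CNS3} solved the Dirichlet problem for $\sigma_k$, and Trudinger \cite{T} later shortened their boundary estimate. Work of B. Guan, for example \cite{Guan98}, showed that a subsolution can take the place of conditions on the boundary. For domains in $\mathbb{C}^n$, see \cite{CKNS,Li}.

On a Hermitian manifold $(X,\alpha)$, one prescribes $\sigma_k$ of the eigenvalues of a form $\chi+\ddb u$. The Dirichlet problem for $k=n$ was solved by Guan--Li \cite{GuanLi}. For $1<k<n$, the obstacle was the gradient estimate. On closed manifolds it was obtained indirectly, from the bound
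\begin{equation}\label{quadratic}
\sup_X|\ddb u|\leq C\big(1+\sup_X|\nabla u|^2\big)
\end{equation}
of Hou--Ma--Wu \cite{HMW}, a blow-up argument, and the Liouville theorem of Dinew--Ko\l odziej \cite{DK}. The Hermitian case is due to Sz\'ekelyhidi \cite{Sz} and D. Zhang \cite{Zh}. For manifolds with boundary, Feng--Ge--Zheng \cite{FGZ} reduced solvability to a gradient bound. Collins--Picard \cite{CP} then established \eqref{quadratic} up to the boundary, and deduced the following theorem by blowing up.

\begin{thm}[Collins--Picard]\label{thm-main}
Let $(X,\alpha)$ be a compact connected Hermitian manifold of dimension $n$ with non-empty smooth boundary, and let $1\leq k\leq n$. Let $\chi$ be a smooth real $(1,1)$ form, let $\psi\in C^\infty(X)$ be positive, and let $\phi\in C^\infty(\p X,\mathbb{R})$. Assume that some $\ub\in C^\infty(X,\mathbb{R})$ satisfies
\[
\chi+\ddb\ub\in\Gamma_k,\qquad \sigma_k(\chi+\ddb\ub)\geq\psi,\qquad \ub|_{\p X}=\phi .
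\]
Then there is exactly one $u\in C^\infty(X,\mathbb{R})$ with
\[
\chi+\ddb u\in\Gamma_k,\qquad \sigma_k(\chi+\ddb u)=\psi,\qquad u|_{\p X}=\phi .
\]
\end{thm}

Here $X$ includes its boundary, and $\sigma_k$ and $\Gamma_k$ refer to eigenvalues with respect to $\alpha$.

Yuan \cite{Yuan} extended the method of quantitative boundary estimates to general operators. More recently, Chu--Liu \cite{CL} replaced the blow-up in the K\"ahler case by an estimate of the modulus of continuity; their argument still uses \eqref{quadratic}. The closest work to ours is that of Guo--Song \cite{GS} on closed Hermitian manifolds. They discovered that the gradient of a solution can be bounded by the maximum principle as soon as some smooth admissible function is sufficiently close to it in $C^0$. They find such a function through a stability theorem based on an auxiliary Monge--Amp\`ere equation, and they take the Hermitian second order estimate from \cite{Sz}. Huang--Zhang--Zhang \cite{HZZ} applied the same idea to second derivatives on closed K\"ahler manifolds.

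We prove Theorem \ref{thm-main} without \eqref{quadratic}, a Liouville theorem, or an auxiliary nonlinear equation, and we prove every estimate up to second order in full. The simplifications, and their sources, are as follows.

\smallskip
\noindent{\it The gradient.} Proposition \ref{prop-grad} is the comparison estimate of Guo--Song \cite[\S 3]{GS}, with their test function, in our setting; the underlying computation goes back to B\l ocki \cite{Bl}. Our observation is that for the Dirichlet problem an earlier solution on the continuity path can serve as the nearby function. The stability this requires is a few lines of linear maximum principle.

\smallskip
\noindent{\it The interior second order estimate.} We use a test function of the type found in \cite{CW,HMW}, but with linear weights. A choice of coordinates, in the spirit of \cite{GuanLi}, removes the torsion terms. The single inequality \eqref{ci} then replaces the case analysis of \cite{HMW,Sz,Zh}.

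\smallskip
\noindent{\it The boundary.} One barrier, Lemma \ref{lem-barrier}, bounds the mixed derivatives and, by Trudinger's device \cite{T} of working at an extremal boundary point, the double normal derivative as well. We differentiate only along holomorphic vector fields, so the terms with pure second derivatives that have to be absorbed in \cite[\S 4]{CP} do not arise. Approximately tangent affine fields are a classical tool; see \cite{DS} for their use, following Krylov, in the complex Monge--Amp\`ere equation. The squared tangential gradient in the barrier is used as in \cite{Guan14,CP}.

\smallskip
In \S 2 we reduce the theorem to an a priori estimate, and \S 3 contains three preliminary lemmas. The gradient is bounded in \S 4. Second derivatives are treated in the interior in \S 5, and on the boundary in \S 6--7.

\section{Setup}

\subsection{Notation}
The equation is linear when $k=1$, so we assume $k\geq2$. As in \cite{CP}, a holomorphic chart at a boundary point identifies $X$ locally with one side of a smooth real hypersurface in $\mathbb{C}^n$. Subscripts on functions denote partial derivatives in holomorphic coordinates.

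Let $F=\sigma_k^{1/k}$. We use the following standard algebraic facts \cite{Ga,CNS3}. The Hermitian matrices with eigenvalues in $\Gamma_k$ form an open convex cone, also denoted $\Gamma_k$. On this cone $F$ is smooth, concave and homogeneous of degree one, its derivative $(F^{i\bar j})$ is positive definite, and $F$ tends to zero at $\p\Gamma_k$. Concavity and homogeneity give
\begin{equation}\label{concave}
F^{i\bar j}(g)\,g_{i\bar j}=F(g),\qquad F^{i\bar j}(g)\,\tilde g_{i\bar j}\geq F(\tilde g)\qquad (g,\tilde g\in\Gamma_k).
\end{equation}

Call $u$ admissible if $g=\chi+\ddb u\in\Gamma_k$ everywhere, and let $L=F^{i\bar j}(g)\p_i\p_{\bar j}$ be the linearized operator at $u$. It is elliptic and has no zeroth order term. Hence it obeys the maximum principle, and its Dirichlet problem on $X$ is uniquely solvable.

Unless stated otherwise, we compute at a point in coordinates in which, at that point,
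\[
\alpha_{i\bar j}=\delta_{ij},\qquad g_{i\bar j}=\lambda_i\delta_{ij},\qquad \lambda_1\geq\dots\geq\lambda_n .
\]
Then $F^{i\bar j}=F_i\delta_{ij}$, where $F_i=\p F/\p\lambda_i>0$. We set
\[
\F=\sum_iF_i,\qquad \Ss=\sum_iF_i(1+|\lambda_i|),\qquad P=1+|\p u|_\alpha^2 .
\]
Taking $\tilde g=\alpha$ in \eqref{concave} shows that $\F\geq1$. Since $\sigma_1(\lambda)>0$, we have $\lambda_1>0$ and $|\lambda_i|\leq n\lambda_1$.

The positive constants $C$, $c$, and those implicit in $O(\cdot)$, depend only on the data of Theorem \ref{thm-main}. All our coordinates come from a fixed finite atlas by linear or quadratic changes with uniformly bounded coefficients and inverses. Thus the derivatives of the data are always $O(1)$.

\subsection{Continuity Method}
Let $f_0=F(\chi+\ddb\ub)$ and $f_1=\psi^{1/k}$, so that $f_0\geq f_1>0$. We first make the subsolution strict. Let $\underline L$ be the linearized operator at $\ub$, and solve $\underline L\zeta=1$ with $\zeta|_{\p X}=0$. For small $\epsilon>0$, the function $\ub+\epsilon\zeta$ is admissible and
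\[
F\big(\chi+\ddb(\ub+\epsilon\zeta)\big)=f_0+\epsilon+O(\epsilon^2)>f_0 .
\]
Fix such an $\epsilon$. Replace $\chi$ by $\chi+\ddb(\ub+\epsilon\zeta)$, and $u$ by $u-\ub-\epsilon\zeta$. The boundary values are now zero, and there is a constant $\tau>0$ with
\begin{equation}\label{strict}
\chi-\tau\alpha\in\Gamma_k,\qquad F(\chi-\tau\alpha)\geq f_0 .
\end{equation}
For $t\in[0,1]$, consider the problem
\begin{equation}\tag*{$(*)_t$}
F(\chi+\ddb u)=f_t:=(1-t)f_0+tf_1,\qquad u|_{\p X}=0 .
\end{equation}
Solutions are always understood to be smooth and admissible. The function $u_0=-\epsilon\zeta$ solves $(*)_0$, and we must solve $(*)_1$. Sections 3--7 prove the following estimate.

\begin{thm}\label{thm-est}
Suppose that $(*)_s$ is solvable for every $s\in[0,t]$, and let $u$ solve $(*)_t$. Then
\[
|u|+|\p u|_\alpha+|\ddb u|_\alpha\leq C\quad\text{on }X,
\]
with $C$ independent of $t$.
\end{thm}

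To go further we quote the Evans--Krylov estimate for Bellman equations, in its interior and boundary forms \cite{E,Kr,Saf}.

\begin{thm}\label{thm-EK}
Let $D_R$ be either the ball or the upper half ball of radius $R$ about the origin of $\mathbb{R}^d$. Let $u\in C^\infty(\overline{D_1})$ satisfy
\[
\inf_\omega\big(a_\omega^{pq}u_{x^px^q}+b_\omega^pu_{x^p}+c_\omega\big)=0,
\]
with $u=0$ on the flat boundary in the case of the half ball. Suppose that $(a_\omega^{pq})\geq M^{-1}I$, and that $\sup|u|$ and the $C^2$ norms of all the functions $a_\omega^{pq},b_\omega^p,c_\omega$ are at most $M$. Then $\|u\|_{C^{2,\gamma}(D_{1/2})}\leq C$, where $\gamma\in(0,1)$ and $C$ depend only on $d$ and $M$.
\end{thm}

\begin{proof}[Proof of Theorem \ref{thm-main}]
Let $T$ be the supremum of those $t\in[0,1]$ for which $(*)_s$ is solvable for all $s\leq t$. Take $t<T$, and let $u$ solve $(*)_t$. Since $f_t\geq\min f_1>0$, Theorem \ref{thm-est} shows that the matrix of $g$ in any unitary frame lies in a fixed compact set $\mathcal K\subset\Gamma_k$. By \eqref{concave}, in a smooth local unitary frame,
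\[
\min_{\omega\in\mathcal K}\,F^{i\bar j}(\omega)\,(\chi+\ddb u)_{i\bar j}=f_t .
\]
In real coordinates flattening the boundary, this is a uniformly elliptic equation of the form in Theorem \ref{thm-EK}. Hence $u$ is bounded in $C^{2,\gamma}(X)$. By Schauder theory \cite{GT}, admissible $C^{2,\gamma}$ solutions are smooth up to the boundary, with corresponding bounds in every $C^m(X)$. Letting $t\to T$ along a subsequence, we see that $(*)_T$ is solvable; if $T=0$ this was already known.

The operator $L$ is invertible with zero boundary values, so the implicit function theorem solves $(*)_t$ for $t$ near $T$. Therefore $T=1$. Uniqueness is the case $s=t=1$ of Lemma \ref{lem-compare} below.
\end{proof}

\section{Preliminary Estimates}

From now on $u$ solves $(*)_t$, and $L$, $F_i$, $\F$, $\Ss$, $P$ refer to $u$. By \eqref{concave} and \eqref{strict},
\begin{equation}\label{Lu}
Lu=f_t-F^{i\bar j}(\chi-\tau\alpha)_{i\bar j}-\tau\F\leq-\tau\F .
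\end{equation}
In particular $u\geq0$.

\begin{lem}\label{lem-compare}
If $v$ solves $(*)_s$ with $s\leq t$, then
\[
L(u-v)\leq0,\qquad 0\leq u-v\leq C(t-s)v .
\]
\end{lem}

\begin{proof}
By \eqref{concave}, $L(u-v)\leq f_t-f_s\leq0$, and so $u\geq v$. Let $L_v$ be the linearized operator at $v$. Then \eqref{concave} and \eqref{Lu}, applied to $v$, give
\[
L_v(u-v)\geq-(t-s)(f_0-f_1),\qquad L_vv\leq-\tau .
\]
With $C=\tau^{-1}\sup f_0$ we get $L_v\big(u-v-C(t-s)v\big)\geq0$, and the maximum principle applies.
\end{proof}

Taking $v=u_0$ gives $0\leq u\leq Cu_0$. Both $u$ and $u_0$ vanish on the boundary, so
\begin{equation}\label{C0}
0\leq u\leq C\ \text{ on }X,\qquad P\leq C\ \text{ on }\p X .
\end{equation}

Next we differentiate the equation once.

\begin{lem}\label{lem-holo}
Let $\xi=\xi^l\p_l$ be a local holomorphic vector field. Then $|L(\xi u)|\leq C\Ss$, and
\[
L|\xi u|^2\geq\sum_iF_i\Big(|\p_i(\xi u)|^2+|\xi^i|^2\lambda_i^2\Big)-C(1+|\xi u|)\Ss ,
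\]
where $C$ also depends on a bound for the $C^1$ norm of $\xi$.
\end{lem}

\begin{proof}
Applying $\p_l$ to $F(\alpha^{-1}g)=f_t$ gives
\[
\sum_iF_i\big(\p_lg_{i\bar i}-\lambda_i\p_l\alpha_{i\bar i}\big)=\p_lf_t ,
\]
so $Lu_l=O(\Ss)$. Since $\xi$ is holomorphic,
\[
\p_{\bar i}(\xi u)=\xi^lu_{l\bar i}=\xi^i\lambda_i+O(1),\qquad
L(\xi u)=\xi^lLu_l+\sum_iF_i(\p_i\xi^l)u_{l\bar i}=O(\Ss).
\]
Now use $L|w|^2=\sum_iF_i(|w_i|^2+|w_{\bar i}|^2)+2\re(\bar wLw)$ with $w=\xi u$.
\end{proof}

\begin{lem}\label{lem-P}
At each point there are numbers $b_i=\lambda_iu_i+O(\sqrt P)$ such that
\[
LP\geq\sum_iF_i\left(\frac{|P_i-b_i|^2}{P}+\frac{\lambda_i^2}{2}\right)-CP\F .
\]
\end{lem}

\begin{proof}
Center the coordinates at the point. The holomorphic fields
\[
\xi_j=\p_j-\sum_{l,q}\p_l\alpha_{j\bar q}(0)\,z^l\p_q
\]
are orthonormal up to an error $O(|z|^2)$. So, at the origin, $P$ and $\sum_j|\xi_ju|^2$ have the same first derivatives, and their images under $L$ differ by $O(P\F)$. In particular
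\[
P_i=\sum_j\p_i(\xi_ju)\,u_{\bar j}+b_i,\qquad b_i:=\sum_ju_ju_{i\bar j}=\lambda_iu_i+O(\sqrt P).
\]
By Cauchy--Schwarz, $\sum_j|\p_i(\xi_ju)|^2\geq|P_i-b_i|^2/P$. Sum Lemma \ref{lem-holo} over the $\xi_j$, and use $C\sqrt P\,\Ss\leq\frac12\sum_iF_i\lambda_i^2+C'P\F$.
\end{proof}

\section{Gradient Estimate}

The next proposition is our version of the comparison estimate of \cite{GS}. It is essential that $\delta$ does not depend on the derivatives of $v$.

\begin{prop}\label{prop-grad}
There is $\delta>0$, depending only on the data, such that if $v$ solves $(*)_s$ and $0\leq t-s\leq\delta$, then
\[
\sup_XP\leq CN^4,\qquad N:=1+\sup_X|\p v|_\alpha .
\]
\end{prop}

\begin{proof}
Let $A\geq1$ and $\mu\in(0,1]$ be constants to be chosen, and put $w=u-v$. By Lemma \ref{lem-compare} and \eqref{C0}, we have $Lw\leq0$, and $0\leq w\leq\mu$ if $\delta$ is a small enough multiple of $\mu$. Consider
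\[
\Phi=\log P-Au+\frac{(\mu-w)^2}{\mu}.
\]
Suppose that $\Phi$ attains its maximum at an interior point where $P\geq A^2N^4$. Set $m_i=|w_i|+N$, so that $m_i\geq1$ and $m_i\geq|u_i|$. The equation $\Phi_i=0$ gives
\[
\frac{|P_i|}{P}\leq A|u_i|+2|w_i|\leq3Am_i .
\]
Lemma \ref{lem-P} gives $|b_i|\leq m_i|\lambda_i|+C\sqrt P$ and
\[
L\log P=\frac{LP}{P}-\sum_iF_i\frac{|P_i|^2}{P^2}
\geq\sum_iF_i\left(\frac{\lambda_i^2}{2P}-\frac{2|P_i||b_i|}{P^2}\right)-C\F .
\]
Here
\[
\frac{2|P_i||b_i|}{P^2}\leq\frac{6Am_i^2|\lambda_i|}{P}+\frac{CAm_i}{\sqrt P}
\leq\frac{\lambda_i^2}{2P}+\frac{19A^2m_i^4}{P}+C .
\]
Since $P\geq A^2N^4$, we have $|w_i|\leq\sqrt P+N\leq2\sqrt P$, and therefore
\[
\frac{A^2m_i^4}{P}\leq\frac{8A^2(|w_i|^4+N^4)}{P}\leq32A^2|w_i|^2+8 .
\]
Thus $L\log P\geq-C_1A^2\sum_iF_i|w_i|^2-C_1\F$, with $C_1\geq1$ independent of $A$, $\mu$ and $v$. Using \eqref{Lu} and $(\mu-w)Lw\leq0$, we obtain
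\[
0\geq L\Phi\geq\Big(\frac2\mu-C_1A^2\Big)\sum_iF_i|w_i|^2+(A\tau-C_1)\F .
\]
This is impossible for $A=1+C_1/\tau$ and $\mu=1/(C_1A^2)$, and we fix these values.

At a maximum of $\Phi$, then, either $P<A^2N^4$, or the point lies on $\p X$ and $P\leq C$ by \eqref{C0}. As $|\Phi-\log P|\leq C$, the proposition follows.
\end{proof}

\begin{cor}\label{cor-grad}
Under the hypothesis of Theorem \ref{thm-est}, $P\leq C$ on $X$.
\end{cor}

\begin{proof}
Divide $[0,t]$ into $\lceil1/\delta\rceil$ equal intervals, and apply Proposition \ref{prop-grad} on each in turn, starting from $u_0$.
\end{proof}

In the remaining sections we use the bound $P\leq C$ freely.

\section{Interior Second Order Estimate}

\begin{prop}\label{prop-int}
We have $\sup_X\lambda_1\leq C(1+\sup_{\p X}\lambda_1)$.
\end{prop}

\begin{proof}
Since $P$ is bounded, $|P_i|^2\leq2|P_i-b_i|^2+C(1+\lambda_i^2)$. Also $\Ss\leq\frac14\sum_iF_i\lambda_i^2+C\F$. So Lemma \ref{lem-P} gives a constant $\epsilon\in(0,1)$ with
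\begin{equation}\label{LP}
LP\geq4\epsilon\sum_iF_i|P_i|^2+\Ss-C\F .
\end{equation}
Let $A\geq1$ be a constant to be chosen. It suffices to bound $\lambda_1$ at an interior maximum point of $\log\lambda_1+\epsilon P-Au$, and we may assume that $\lambda_1\geq1$ there.

Center the coordinates at this point. We can arrange in addition that
\begin{equation}\label{coords}
\p_1\alpha_{i\bar j}(0)=\p_{\bar1}\alpha_{i\bar j}(0)=0\qquad\text{for all }i,j .
\end{equation}
Indeed, the substitution $z^j\mapsto z^j+\frac12a^j_{lq}z^lz^q$, with $a^j_{lq}=a^j_{ql}$, adds $a^j_{1i}$ to $\p_1\alpha_{i\bar j}(0)$, and the numbers $a^j_{1i}$ can be chosen freely. The second equality follows by conjugation. Since $g_{1\bar1}/\alpha_{1\bar1}\leq\lambda_1$ with equality at the origin, the smooth function
\[
\Phi=\log g_{1\bar1}-\log\alpha_{1\bar1}+\epsilon P-Au
\]
has a local maximum there. All computations below are at the origin.

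Let $B_{ij}=\p_1g_{i\bar j}$. By \eqref{coords}, the matrix $\alpha^{-1}g$ satisfies
\[
\p_1(\alpha^{-1}g)=B,\qquad \p_{\bar1}(\alpha^{-1}g)=B^*,\qquad
\p_1\p_{\bar1}(\alpha^{-1}g)=\p_1\p_{\bar1}g+O(\lambda_1).
\]
Writing $\sigma_k$ as the sum of the principal $k\times k$ minors, we find
\[
D^2F(B,B^*)=\sum_{i,j}\frac{\p^2F}{\p\lambda_i\p\lambda_j}B_{ii}\overline{B_{jj}}-\sum_{i\neq j}G_{ij}|B_{ij}|^2,
\qquad G_{ij}=\frac{\sigma_{k-2}(\lambda|ij)}{kF^{k-1}},
\]
where $(\lambda|ij)$ is $\lambda$ with $\lambda_i,\lambda_j$ deleted and $\sigma_0=1$. By concavity, the first sum is nonpositive and $G_{ij}\geq0$. Put $G_i=G_{i1}$ for $i\geq2$, and $G_1=0$. From $F_i=\sigma_{k-1}(\lambda|i)/(kF^{k-1})$ we get
\begin{equation}\label{Gi}
F_i-F_1=(\lambda_1-\lambda_i)G_i .
\end{equation}

Set $Z_i=B_{i1}/\lambda_1$. Partial derivatives of $u$ commute, so
\[
\p_ig_{1\bar1}=\lambda_1Z_i+O(1),\qquad \p_i\p_{\bar i}g_{1\bar1}=\p_1\p_{\bar1}g_{i\bar i}+O(1).
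\]
Applying $\p_1\p_{\bar1}$ to the equation therefore gives
\[
Lg_{1\bar1}\geq\lambda_1^2\sum_iG_i|Z_i|^2-C\lambda_1\F .
\]
Moreover $|\p_i\log g_{1\bar1}|^2\leq(1+\lambda_1^{-1})|Z_i|^2+C$. Hence
\begin{equation}\label{Llog}
L\log g_{1\bar1}\geq-\sum_ic_i|Z_i|^2-C\F,\qquad c_i:=(1+\lambda_1^{-1})F_i-\lambda_1G_i .
\end{equation}

The key point is that
\begin{equation}\label{ci}
c_i\leq\min\{2F_i,\ \Ss/\lambda_1\}.
\end{equation}
The first bound is clear. For the second, \eqref{Gi} gives
\[
\lambda_1c_i=F_i+F_1\lambda_1-\lambda_i\lambda_1G_i .
\]
The last term is nonpositive if $\lambda_i\geq0$. If $\lambda_i<0$, then $i\neq1$ and $\lambda_1G_i\leq F_i$ by \eqref{Gi}, so the last term is at most $F_i|\lambda_i|$. This proves \eqref{ci}.

The equation $\Phi_i=0$ gives $|Z_i|\leq\epsilon|P_i|+CA$. By \eqref{ci},
\[
\sum_ic_i|Z_i|^2\leq4\epsilon^2\sum_iF_i|P_i|^2+\frac{CA^2}{\lambda_1}\Ss .
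\]
Combining this with \eqref{Llog}, \eqref{LP} and \eqref{Lu}, we find that the terms in $|P_i|^2$ cancel, leaving
\[
0\geq L\Phi\geq\Big(\epsilon-\frac{CA^2}{\lambda_1}\Big)\Ss+(A\tau-C)\F ,
\]
with $C$ independent of $A$. Taking $A=1+C/\tau$, we conclude that $\lambda_1\leq CA^2/\epsilon$.
\end{proof}

\section{Boundary Mixed Normal-Tangential Estimates}

\subsection{Setup}
Fix a smooth function $r$ which vanishes on $\p X$, is positive in the interior, and has $|\p r|_\alpha=\frac12$ on $\p X$. Fix a smooth real vector field $\nu$ which along $\p X$ is normal and satisfies $\nu r=1$. Since $u$ vanishes on the boundary and $u\geq0$,
\begin{equation}\label{eta}
du=\eta\,dr\ \text{ on }\p X,\qquad 0\leq\eta:=\nu u\leq C .
\end{equation}
Given $p\in\p X$, take holomorphic coordinates $z^i=x^i+\sqrt{-1}y^i$ centered at $p$ with
\[
\alpha_{i\bar j}(0)=\delta_{ij},\qquad r=x^n+O(|z|^2).
\]
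Then $\nu(p)=\p/\p x^n$. We work in $U=X\cap\{|z|\leq R\}$, where $R>0$ is small and independent of $p$. Neither here nor in \S 7 do we assume that $g$ is diagonal in these coordinates.

\subsection{The barrier}

\begin{lem}\label{lem-barrier}
Let $Y$ be a smooth real vector field and $h$ a smooth real function on $U$, with $C^2$ norms at most $M$. Suppose that $Yu\leq h$ on $U\cap\p X$, with equality at $p$. Then
\[
\nu(Yu)(p)\leq C,
\]
where $C$ also depends on $M$.
\end{lem}

\begin{proof}
We first replace $Y$ by a holomorphic field. Let $\xi_0$ be the $(1,0)$ field with constant coefficients for which $\re\xi_0=Y$ at $p$. The real function $Yr-\re(\xi_0r)$ vanishes at $p$, so it equals $\re\ell(z)+O(|z|^2)$ for some complex linear function $\ell$. Put
\[
\xi=\xi_0+2\ell(z)\p_n .
\]
As $r_n=\frac12+O(|z|)$, we have $\re(\xi r)=Yr+O(|z|^2)$. Also $r_a=O(|z|)$ for $a<n$. It follows from \eqref{eta} that
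\[
W:=\re(\xi u)-h+\sum_{a<n}|u_a|^2
\]
satisfies $W(p)=0$ and $W\leq C|z|^2$ on $U\cap\p X$. Furthermore, $W$ is bounded on $U$.

We claim that $LW\geq-C\F$. At a point of $U$, let $e_1,\dots,e_n$ be a unitary basis diagonalizing $g$. Lemma \ref{lem-holo}, applied to $\xi$ and to $\p_1,\dots,\p_{n-1}$, gives
\[
LW\geq\sum_iq_iF_i\lambda_i^2-C\Ss,\qquad q_i=\sum_{a<n}|\langle\p_a,e_i\rangle_\alpha|^2 .
\]
Let $e$ be a unit vector orthogonal to $\p_1,\dots,\p_{n-1}$. Since $\alpha$ is uniformly equivalent to the Euclidean metric, $q_i\geq c(1-|\langle e,e_i\rangle_\alpha|^2)$. The numbers $|\langle e,e_i\rangle_\alpha|^2$ sum to one, so there is an index $m$ such that $q_i\geq c/2$ for all $i\neq m$. The identity $\sum_iF_i\lambda_i=f_t$ controls the missing term:
\[
F_m|\lambda_m|\leq f_t+\sum_{i\neq m}F_i|\lambda_i| .
\]
Hence, as claimed,
\[
LW\geq\sum_{i\neq m}F_i\Big(\frac c2\lambda_i^2-C|\lambda_i|\Big)-C\F\geq-C'\F .
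\]

Choose $B$ so that $W\leq B|z|^2$ on the whole boundary of $U$. Then use \eqref{Lu} to choose $A>0$ so that $L(W-B|z|^2-Au)>0$. Since $u\geq0$, the maximum principle gives
\[
W\leq B|z|^2+Au\quad\text{on }U,
\]
with equality at $p$. Therefore $\nu W(p)\leq A\eta(p)\leq C$. Finally, the functions $u_a$ with $a<n$ and the vector field $\re\xi-Y$ all vanish at $p$, so $\nu W(p)=\nu(Yu)(p)+O(1)$.
\end{proof}

\subsection{Tangential and mixed derivatives}

\begin{prop}\label{prop-mixed}
At $p$, we have $g_{i\bar j}=O(1)$ for $(i,j)\neq(n,n)$, and $g_{n\bar n}=\frac14u_{x^nx^n}+O(1)$.
\end{prop}

\begin{proof}
Let $V$ be a real coordinate field other than $\p/\p x^n$, and put $Y=(\nu r)V-(Vr)\nu$. Then $Yr=0$, so $Yu=0$ on $U\cap\p X$. Thus the tangential derivatives of $Yu$ vanish at $p$. Its normal derivative there is bounded, by Lemma \ref{lem-barrier} applied to $\pm Y$ with $h=0$. Since $Y=V$ at $p$, it follows that $|d(Vu)|(p)\leq C$. This bounds every real second derivative of $u$ at $p$ except $u_{x^nx^n}$.
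\end{proof}

\section{Boundary Double Normal Estimate}

A prime will denote the restriction of a $(1,1)$ form to $\ker\p r$, which along the boundary is $T^{1,0}\p X$. Let $\Gamma'$ be the cone $\Gamma_{k-1}$ of forms on this space. At $p$, expansion in principal minors gives
\begin{equation}\label{expand}
\sigma_j(g)=g_{n\bar n}\,\sigma_{j-1}(g')+(\text{a polynomial in the other entries of }g).
\end{equation}
For $j\leq k$, the derivative $\p\sigma_j/\p g_{n\bar n}$ is positive on $\Gamma_j\supset\Gamma_k$. So \eqref{expand} shows that every form in $\Gamma_k$ restricts to a form in $\Gamma'$. This applies to $g$, and also to $\chi$ by \eqref{strict}.

The function $u/r$ is smooth and equals $\eta$ on the boundary. Hence
\begin{equation}\label{gprime}
g'=\chi'+\eta\beta\ \text{ on }\p X,\qquad \beta:=(\ddb r)' .
\end{equation}

\begin{prop}\label{prop-normal}
On $\p X$ we have $\sigma_{k-1}(g')\geq c$.
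\end{prop}

\begin{proof}
Let $\kappa$ be the largest number in $[0,\frac12]$ such that $g'-\kappa\chi'\in\overline{\Gamma'}$ at every point of $\p X$. By concavity and homogeneity of $\sigma_{k-1}^{1/(k-1)}$,
\[
\sigma_{k-1}(g')\geq\kappa^{k-1}\sigma_{k-1}(\chi').
\]
It is therefore enough to bound $\kappa$ from below. We may assume $\kappa<\frac12$. Then $g'-\kappa\chi'\in\p\Gamma'$ at some $p\in\p X$, and we use the coordinates of \S 6 at this point.

Applying Gram--Schmidt to the fields $\p_a-(r_a/r_n)\p_n$, $a<n$, gives a unitary frame of $\ker\p r$ on $U$ with bounded derivatives. In this frame $\chi'$ and $\beta$ are matrix-valued functions with bounded $C^2$ norms, and $\Gamma'$ is a fixed convex cone. Choose a real linear functional $\Lambda$ of norm one which is nonnegative on $\overline{\Gamma'}$ and vanishes at $(g'-\kappa\chi')(p)$. Since $\chi'$ stays a fixed distance from $\p\Gamma'$, we have $\Lambda(\chi'(p))\geq c$. By \eqref{gprime},
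\[
-\Lambda(\beta)\,\eta\leq(1-\kappa)\Lambda(\chi')\quad\text{on }U\cap\p X,
\]
with equality at $p$. Because $0\leq\eta\leq C$ and $\kappa<\frac12$, this equality forces $-\Lambda(\beta(p))\geq c$, after decreasing $c$.

Now apply Lemma \ref{lem-barrier} with
\[
Y=-\Lambda(\beta)\,\nu,\qquad h=(1-\kappa)\Lambda(\chi').
\]
It gives $-\Lambda(\beta(p))\,u_{x^nx^n}(p)\leq C$, and so $u_{x^nx^n}(p)\leq C$. Together with Proposition \ref{prop-mixed} and $\sigma_1(g)>0$, this yields $|g(p)|\leq C$.

As $F(g)\geq\min f_1>0$, the matrix $g(p)$ lies in a fixed compact subset of $\Gamma_k$. Hence $(g-\kappa_0\chi)(p)\in\Gamma_k$ for some $\kappa_0>0$ depending only on the data. Its restriction lies in $\Gamma'$, so at $p$
\[
0\leq\Lambda(g'-\kappa_0\chi')=(\kappa-\kappa_0)\Lambda(\chi').
\]
Therefore $\kappa\geq\kappa_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-est}]
The bounds for $u$ and $\p u$ are \eqref{C0} and Corollary \ref{cor-grad}. At any boundary point, Proposition \ref{prop-mixed} bounds all entries of $g$ other than $g_{n\bar n}$. Since $\sigma_k(g)=f_t^k$, formula \eqref{expand} with $j=k$ and Proposition \ref{prop-normal} bound $g_{n\bar n}$ as well. Proposition \ref{prop-int} and the inequality $|\lambda_i|\leq n\lambda_1$ then bound $g$ on all of $X$.
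\end{proof}

\begin{thebibliography}{99}

\bibitem{Bl} Z. B\l ocki, {\it A gradient estimate in the Calabi--Yau theorem}, Math. Ann. 344 (2009), 317--327.

\bibitem{CKNS} L. Caffarelli, J. J. Kohn, L. Nirenberg and J. Spruck, {\it The Dirichlet problem for nonlinear second-order elliptic equations, II}, Comm. Pure Appl. Math. 38 (1985), 209--252.

\bibitem{CNS3} L. Caffarelli, L. Nirenberg and J. Spruck, {\it The Dirichlet problem for nonlinear second order elliptic equations, III}, Acta Math. 155 (1985), 261--301.

\bibitem{CW} K.-S. Chou and X.-J. Wang, {\it A variational theory of the Hessian equation}, Comm. Pure Appl. Math. 54 (2001), 1029--1064.

\bibitem{CL} J. Chu and Y. Liu, {\it Alternative proof of the gradient estimate for complex Hessian equations}, arXiv:2609.33091.

\bibitem{CP} T. C. Collins and S. Picard, {\it The Dirichlet problem for the $k$-Hessian equation on a complex manifold}, Amer. J. Math. 144 (2022), 1641--1680; arXiv:1909.00447.

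\bibitem{DK} S. Dinew and S. Ko\l odziej, {\it Liouville and Calabi--Yau type theorems for complex Hessian equations}, Amer. J. Math. 139 (2017), 403--415.

\bibitem{DS} S. Dinew and M. Sroka, {\it A priori estimates for the complex Monge--Amp\`ere equation after Krylov}, arXiv:2507.21729.

\bibitem{E} L. C. Evans, {\it Classical solutions of fully nonlinear, convex, second-order elliptic equations}, Comm. Pure Appl. Math. 35 (1982), 333--363.

\bibitem{FGZ} K. Feng, H. Ge and T. Zheng, {\it The Dirichlet problem of fully nonlinear equations on Hermitian manifolds}, arXiv:1905.02412.

\bibitem{Ga} L. G\aa rding, {\it An inequality for hyperbolic polynomials}, J. Math. Mech. 8 (1959), 957--965.

\bibitem{GT} D. Gilbarg and N. S. Trudinger, {\it Elliptic Partial Differential Equations of Second Order}, 2nd ed., Springer, 1983.

\bibitem{Guan98} B. Guan, {\it The Dirichlet problem for complex Monge--Amp\`ere equations and regularity of the pluri-complex Green function}, Comm. Anal. Geom. 6 (1998), 687--703.

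\bibitem{Guan14} B. Guan, {\it Second-order estimates and regularity for fully nonlinear elliptic equations on Riemannian manifolds}, Duke Math. J. 163 (2014), 1491--1524.

\bibitem{GuanLi} B. Guan and Q. Li, {\it Complex Monge--Amp\`ere equations and totally real submanifolds}, Adv. Math. 225 (2010), 1185--1223.

\bibitem{GS} B. Guo and J. Song, {\it Stability and gradient estimates for fully nonlinear elliptic equations on Hermitian manifolds}, arXiv:2609.39726.

\bibitem{HMW} Z. Hou, X.-N. Ma and D. Wu, {\it A second order estimate for complex Hessian equations on a compact K\"ahler manifold}, Math. Res. Lett. 17 (2010), 547--561.

\bibitem{HZZ} L. Huang, J. Zhang and X. Zhang, {\it A second-order estimate linear in the gradient for complex Hessian equations}, arXiv:2611.11176.

\bibitem{Kr} N. V. Krylov, {\it Boundedly inhomogeneous elliptic and parabolic equations in a domain}, Izv. Akad. Nauk SSSR Ser. Mat. 47 (1983), 75--108.

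\bibitem{Li} S.-Y. Li, {\it On the Dirichlet problems for symmetric function equations of the eigenvalues of the complex Hessian}, Asian J. Math. 8 (2004), 87--106.

\bibitem{Saf} M. V. Safonov, {\it On the classical solution of nonlinear elliptic equations of second order}, Math. USSR-Izv. 33 (1989), 597--612.

\bibitem{Sz} G. Sz\'ekelyhidi, {\it Fully non-linear elliptic equations on compact Hermitian manifolds}, J. Differential Geom. 109 (2018), 337--378.

\bibitem{T} N. S. Trudinger, {\it On the Dirichlet problem for Hessian equations}, Acta Math. 175 (1995), 151--164.

\bibitem{Yuan} R. Yuan, {\it On the regularity of Dirichlet problem for fully non-linear elliptic equations on Hermitian manifolds}, arXiv:2203.04898.

\bibitem{Zh} D. Zhang, {\it Hessian equations on closed Hermitian manifolds}, Pacific J. Math. 291 (2017), 485--510.

\end{thebibliography}

\end{document}
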